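# Convergence of a particle method to the spatially homogeneous Lenard–Balescu equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the deterministic particle method proposed in [8] for the Lenard–Balescu equation, in which both the entropy and the dielectric function are computed from a mollified empirical measure. For a family of mollifiers with exponential tails, we prove that the particle system exists, keeps its dielectric function away from zero, and converges at the optimal second order to smooth stable solutions as the number of particles grows and the regularization is removed.

## 1 Introduction

The Lenard–Balescu equation [1, 15] describes the collisional relaxation of a plasma in which each binary interaction is screened by all the other particles. For a spatially homogeneous density $f=f(t,v)$, $v\in\mathbb R^3$, it reads

$$\partial_t f=\nabla_v\cdot\int_{\mathbb R^3}B[f](v,v_*)\,\big(f_*\nabla f-f\,\nabla f_*\big)\,dv_*,\tag{1.1}$$

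$$B[f](v,v_*)=\pi\int_{\mathbb R^3}k\otimes k\;\frac{\widehat V(|k|)^2\,\delta(k\cdot(v-v_*))}{\big|1+\widehat V(|k|)\,\chi[f](\hat k,\hat k\cdot v)\big|^2}\,dk .$$

Here $f_*=f(v_*)$, $\hat k=k/|k|$, and $\widehat V$ is the Fourier transform of a radial pair potential. The quantity $1+\widehat V\chi[f]$ is the dielectric function. With the convention $\hat f(k)=\int e^{ik\cdot v}f\,dv$, it is determined by

$$\chi[f](n,u)=\int_{\mathbb R^3}\frac{n\cdot\nabla f(y)}{u-n\cdot y-i0}\,dy=\int_0^\infty \tau e^{-i\tau u}\hat f(\tau n)\,d\tau,\qquad (n,u)\in\mathbb S^2\times\mathbb R .\tag{1.2}$$

Write $z=v-v_*$, and let $d\ell$ be arc length on the great circle $z^\perp\subset\mathbb S^2$. In polar coordinates the kernel becomes

$$B[f](v,v_*)=\frac1{|z|}\int_{z^\perp}n\otimes n\;\Theta\big(\chi[f](n,n\cdot v)\big)\,d\ell(n),\qquad \Theta(\zeta)=\pi\int_0^\infty\frac{\kappa^3\,\widehat V(\kappa)^2}{|1+\widehat V(\kappa)\zeta|^2}\,d\kappa .\tag{1.3}$$

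The matrix $B[f]$ is nonnegative, is unchanged by exchanging $v$ and $v_*$, and annihilates $z$. Hence (1.1) conserves mass, momentum and energy, and dissipates $\int f\log f$. Replacing $\Theta$ by a constant gives the Landau equation with Coulomb kernel.

Carrillo, Gutleb, Medaglia and Tang [8] recently designed a particle discretization of (1.1) that retains these properties. It extends the blob methods developed for diffusion [4] and for the Landau equation [9]. Given an even mollifier $G^\varepsilon=\varepsilon^{-3}G(\cdot/\varepsilon)$ and weights $w_i>0$ of total mass one, the velocities solve

$$\dot v_i=-\sum_{j\ne i}w_j\,B[g](v_i,v_j)\big(\xi(v_i)-\xi(v_j)\big),\qquad i=1,\dots,N,\tag{1.4}$$

$$\mu=\sum_{i=1}^N w_i\delta_{v_i},\qquad g=G^\varepsilon*\mu,\qquad \xi=\nabla G^\varepsilon*\log g .$$

The conservation laws and the decay of $\int g\log g$ are established in [8] under the assumption that the dielectric function of $g$ does not vanish, and the method is validated there by simulations. To our knowledge, two basic questions have remained open: whether this assumption persists along the dynamics, and whether (1.4) converges to (1.1).

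We answer both for the mollifiers (1.6) below. Suppose that $f$ is a smooth solution on $[0,T]$ with Gaussian tails and nonvanishing dielectric function, and that the particles start on a grid slightly finer than $\varepsilon$. We prove that (1.4) is solvable on all of $[0,T]$ and that

$$\sup_{t\in[0,T]}\|g_t-f_t\|_{L^1}\le C\varepsilon^2 .$$

The number of particles needed is $\varepsilon^{-3-a}$, where $a>0$ can be made arbitrarily small through the choice of mollifier.

The analysis of (1.1) is recent. The linearized equation is studied in [17]. For smooth potentials, Duerinckx and Winter [11] constructed global solutions near Maxwellians and local solutions from linearly stable data; see also [13] for the periodic box. The closest convergence results for particle methods concern the Landau equation. The limit $N\to\infty$ at fixed $\varepsilon$ is proved in [6], and a particle approximation based on a regularized estimator of $\nabla\log f$ is analysed in [14]. Relative entropy estimates for the Landau equation and its approximations can be found in [7, 12].

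The new difficulty in (1.4) is the dependence of the kernel on $\chi[g]$. This function involves a derivative of $g$, so weak convergence of $\mu$ gives no control on it, even though it appears in a denominator. Moreover, the scheme evaluates $\chi[g]$ only on planes $\{n\cdot v=u\}$ that contain two particles, and these form a null set of planes.

We proceed as follows. In dimension three the map $f\mapsto\chi[f]$ is a multiple of an $L^2$ isometry, so the relative entropy of $g$ with respect to $f$ controls the dielectric error in mean square. (Averaging over directions is also how derivatives are recovered in [11].) We then show that the particles cannot accumulate in slabs somewhat thinner than $\varepsilon$. This transfers the mean square bound, with no loss, to the planes that the scheme samples.

Several tools are borrowed. Exponential tails are used to bound the derivatives of $\log g$ as in [5, 6]. Comparing mollified empirical measures with smooth solutions, under conditions on the Fourier transform of the mollifier, goes back to Oelschläger [16]. Uniform bounds are obtained from accuracy by a continuity argument, as for vortex methods [2]. The lower bound on the dissipation is a discrete version of the estimate of Desvillettes [10].

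Our result has limitations. It does not cover Gaussian or compactly supported mollifiers, the nonsymmetric regularization also proposed in [8], or the Coulomb potential without an infrared cutoff. Time is kept continuous throughout.

### 1.1 Main results

We denote by $C_b^\infty$ the smooth functions that are bounded together with all their derivatives. The potential and the limiting solution are subject to the following hypotheses.

**A1** The function $\widehat V$ is real and bounded, and $0<\int_0^\infty\kappa^3\widehat V(\kappa)^2\,d\kappa<\infty$.

**A2** The function $f\in C^1([0,T];\mathcal S(\mathbb R^3))$ solves (1.1), and there is $\theta>0$ such that $|1+\widehat V(\kappa)\chi[f_t](n,u)|\ge\theta$ for all $t,\kappa,n,u$.

**A3** The datum $f_0$ is a positive probability density, and $\nabla\log f_0+\beta v\in C_b^\infty$ for some $\beta>0$.

No smallness or symmetry is required. Hypothesis A3 holds, for instance, for finite mixtures of Maxwellians of equal temperature. The Schwartz class in A2 only spares us from counting derivatives.

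Equation (1.1) is the continuity equation for the velocity field

$$U(t,v)=-\int_{\mathbb R^3} B[f](v,v_*)\big(\nabla\log f-\nabla\log f_*\big)f_*\,dv_* .\tag{1.5}$$

We show in Section 3 that $U$ is smooth and bounded, and we call its flow $X_t$.

We fix an integer $p\ge6$ and take for $G$ the Bessel kernel of order $2p$:

$$\widehat G(k)=(1+|k|^2)^{-p},\qquad m=2p-4,\qquad r=\varepsilon^{1+2/m}.\tag{1.6}$$

Explicitly, $G$ is $e^{-|v|}$ times a polynomial in $|v|$ of degree $p-2$ with positive coefficients. Since $m\ge8$, we have $\varepsilon^4\ll r^3\ll\varepsilon^3$ as $\varepsilon\to0$.

Call a configuration *admissible* if the $v_i$ are distinct and $\inf_{\kappa,n,u}|1+\widehat V\chi[g]|>0$.

**Lemma 1.1** (Existence of particle solutions). *Assume A1. Every admissible configuration launches a unique maximal admissible solution of (1.4). If its lifetime is finite, then $\inf|1+\widehat V\chi[g_t]|$ is not bounded away from zero on that lifetime.*

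The proof is given in Appendix A. Let $H(g|f)=\int g\log(g/f)\,dv$. We ask two things of the initial particles $v_i^0$, which are always taken distinct.

**B1** $H(g_0|f_0)\le\delta_0r^3$.

**B2** There is a coupling of $\mu_0$ and $f_0$ that gives mass at most $K_0r$ to the set $\{(x,y):|x-y|>r\}$.

**Theorem 1.2.** *Assume A1–A3, and fix $p\ge6$ and $K_0>0$. There are $\varepsilon_0,\delta_0,C>0$, depending only on $\widehat V,f,T,p,K_0$, with the following property. For every $\varepsilon\le\varepsilon_0$, every $N$, and all initial particles satisfying B1 and B2, system (1.4) has a unique solution on $[0,T]$. This solution satisfies $|1+\widehat V\chi[g_t]|\ge\theta/2$ and, for all $t\in[0,T]$,*

$$H(g_t|f_t)+\sum_{i=1}^Nw_i\,|v_i(t)-X_t(v_i^0)|^2+r^3\,\|\chi[g_t]-\chi[f_t]\|_{L^\infty}^2\le C\big(H(g_0|f_0)+\varepsilon^4\big).\tag{1.7}$$

**Corollary 1.3** (Particles on a grid). *Assume A1–A3 and let $K_1$ be large enough. Given $0<s\le r$, place the particles at the points of $s\mathbb Z^3$ with $|v|\le K_1|\log\varepsilon|^{1/2}$, with weights proportional to $f_0$. For small $\varepsilon$ the conclusions of Theorem 1.2 hold, and for all $t\in[0,T]$,*

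$$c\,\varepsilon^4\le H(g_t|f_t)\le C\varepsilon^4,\qquad \|g_t-f_t\|_{L^1}+\|g_t-f_t\|_{L^2}\le C\varepsilon^2 .$$

For $s=r$, the error $\varepsilon^2$ equals $N^{-\frac23\frac{p-2}{p-1}}$ up to logarithms. This is faster than the Monte Carlo rate $N^{-1/2}$ for every $p\ge6$.

## 2 Estimates on the mollified density

Time plays no role in this section. We write $\langle v\rangle=(1+|v|^2)^{1/2}$, and let $f$ be a probability density of the form

$$\log f=-\tfrac\beta2|v|^2+\varphi,\qquad\nabla\varphi\in C_b^\infty .\tag{2.1}$$

It follows that

$$c\,e^{-\beta|v|^2}\le f\le Ce^{-\beta|v|^2/4},\qquad|\nabla^jf|\le C_j\langle v\rangle^jf,\qquad f(y)\le e^{C\langle v\rangle|y-v|}f(v).\tag{2.2}$$

For a compactly supported probability measure $\mu$ we set

$$g=G^\varepsilon*\mu,\qquad h=\log\frac gf,\qquad\eta=\nabla G^\varepsilon*h,\qquad\mathcal H=H(g|f),\qquad\mathcal E=\mathcal H+\varepsilon^4 .$$

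Throughout the section, $\varepsilon$ is small and $\mathcal H\le\varepsilon^3$. The constants $c,C>0$ never depend on $\varepsilon$ or $\mu$.

**Lemma 2.1** (Derivatives of the mollifier). *Let $J(v)=|v|^{-2}e^{-|v|/2}$ and $J^\varepsilon=\varepsilon^{-3}J(\cdot/\varepsilon)$. Then*

$$\varepsilon^j|\nabla^jG^\varepsilon|\le CG^\varepsilon,\qquad\varepsilon^j|\nabla^jg|\le Cg\qquad(j\le m),\tag{2.3}$$

$$\varepsilon^j|\nabla^jG^\varepsilon|\le CJ^\varepsilon\qquad(j\le2p-1).\tag{2.4}$$

*In particular, $G^\varepsilon$ and $g$ change by at most a constant factor over distances $\varepsilon$. Moreover, for every $F\ge0$,*

$$\int F\,d\mu\le C\int\Big(\sup_{|y-v|\le\varepsilon}F(y)\Big)\,g(v)\,dv .\tag{2.5}$$

*Proof.* For $|v|\ge1$, the explicit form of $G$ gives $|\nabla^jG|\le C_jG\le C_j'e^{-|v|/2}$ for every $j$. Since $|k|^m\widehat G\in L^1$, the positive function $G$ is of class $C^m$. This proves (2.3), the bound for $g$ following by convolution.

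The first odd power of $|v|$ in the expansion of $G$ at the origin is therefore at least $2p-3$. Hence the derivatives of order at most $2p-1$ are $O(|v|^{-2})$ there, which gives (2.4). Finally, (2.5) holds because $G^\varepsilon\ge c\,\varepsilon^{-3}$ on the ball of radius $\varepsilon$. ∎

To separate the region where $g$ and $f$ are comparable from the rest, we define

$$h_1=\max(-1,\min(h,1)),\qquad h_2=h-h_1,\qquad\Omega=\{|h|>1\},\qquad\lambda(v)=1+\varepsilon|v| .$$

By (2.1) and (2.3), almost everywhere,

$$\varepsilon|\nabla h_1|\le C\lambda,\qquad\varepsilon|\nabla h_2|\le C\lambda\mathbf 1_\Omega.\tag{2.6}$$

We also need a slowly varying majorant of $f$,

$$\omega(v)=\sup_y f(y)\,e^{-|v-y|/(8\varepsilon)} .$$

It satisfies $\omega(v)\le e^{|v-y|/(8\varepsilon)}\omega(y)$. By (2.2), $\omega=f$ for $|v|\le c/\varepsilon$, and $\omega\le Ce^{-|v|}$ everywhere. Consequently

$$\int\langle v\rangle^2(\omega-f)\le C\varepsilon^4,\qquad J^\varepsilon*\omega\le C\omega,\qquad J^\varepsilon*(\langle v\rangle^2\omega)\le C\langle v\rangle^2\omega .\tag{2.7}$$

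**Lemma 2.2** (Bounds from the entropy). *There is $g^\sharp\ge0$ such that*

$$g\le C\sqrt f+g^\sharp,\qquad\int\langle v\rangle^2g^\sharp\le C\mathcal H .\tag{2.8}$$

*Furthermore, for every $v$,*

$$\langle v\rangle^2g(v)+\int\langle y\rangle^2\,(g\,dy+d\mu)+\int\frac{d\mu(y)}{(\varepsilon+|v-y|)^2}\le C,\tag{2.9}$$

*and*

$$\|\langle v\rangle^2(g-f)\|_{L^1}^2+\|\langle v\rangle^2(g-f)\|_{L^2}^2\le C\mathcal H,\tag{2.10}$$

$$\int(\omega+g)\big(h_1^2+\lambda^2\mathbf 1_\Omega\big)\le C\mathcal E .\tag{2.11}$$

*Proof.* We have $\mathcal H=\int\Psi$ with $\Psi=gh-g+f$. Elementary calculus gives

$$\Psi\ge(\sqrt g-\sqrt f)^2,\qquad\Psi\ge c\,(f+g)(h_1^2+\mathbf 1_\Omega).$$

Let $\Omega^\sharp=\{g>C_0\sqrt f\}$ and $g^\sharp=g\mathbf 1_{\Omega^\sharp}$. For $C_0$ large, (2.2) gives $h\ge2+c|v|^2$ on $\Omega^\sharp$. There $\Psi\ge g(h-1)\ge c\langle v\rangle^2g$, which proves (2.8).

By Lemma 2.1, $g(v)$ is bounded by a constant times its average over $B_\varepsilon(v)$. Thus (2.8) yields $\langle v\rangle^2g(v)\le C+C\varepsilon^{-3}\mathcal H\le C$. The rest of (2.9) follows from this bound, (2.8) and (2.5).

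For (2.10), outside $\Omega^\sharp$ we use $(g-f)^2\le2(f+g)\Psi\le C\sqrt f\,\Psi$, together with the Cauchy–Schwarz inequality for the $L^1$ norm. On $\Omega^\sharp$ we use $|g-f|\le g^\sharp$, then (2.8) and $\langle v\rangle^2g\le C$.

For (2.11), by (2.7) we may replace $\omega$ with $f$. On $\{|v|\le1/\varepsilon\}$ we have $\lambda\le2$, and the second lower bound on $\Psi$ applies. The remaining region contributes at most $C\int_{|v|>1/\varepsilon}\langle v\rangle^2(f+g)\le C\mathcal E$, by (2.8). ∎

The next estimate exchanges a smooth vector field with the mollifier. It is the place where the algebraic decay of $\widehat G$ is essential.

**Proposition 2.3** (Commutator estimate). *For every $Y\in C_b^\infty(\mathbb R^3;\mathbb R^3)$,*

$$\Big|\int Y\cdot\eta\,d\mu-\int g\,Y\cdot\nabla h\,dv\Big|\le C\|Y\|_{C^{2p+2}}\,\mathcal E .$$

*Proof.* Normalize $\|Y\|_{C^{2p+2}}=1$. Convolution with $G^\varepsilon$ is the inverse of $\Lambda=(1-\varepsilon^2\Delta)^p$. Since $\nabla^2h$ is bounded and continuous, (2.4) shows that $\eta$ is of class $C^{2p}$, with derivatives of at most linear growth. Therefore

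$$\int Y\cdot\eta\,d\mu=\int g\,\Lambda(Y\cdot\eta)\,dv,\qquad\Lambda\eta=\nabla h .$$

By the Leibniz rule, the difference to be estimated is a finite sum of terms

$$\int g\,a\,Ph\,dv,\qquad PF=(\varepsilon\partial)^\gamma(G^\varepsilon*F),\quad1\le|\gamma|\le2p .$$

Here $a$ is a constant multiple of a component of $\varepsilon^{|\alpha|-1}\partial^\alpha Y$, with $|\alpha|\ge1$ and $|\alpha|+|\gamma|-1$ even. Thus $\|a\|_{C^2}\le C$ in all cases. If $|\gamma|=1$, then $|\alpha|\ge2$ and $\|a\|_{C^2}\le C\varepsilon$.

We use two properties of $P$:

$$|PF|\le CJ^\varepsilon*(\varepsilon|\nabla F|),\qquad\int\omega|PF|^2\le C\int\omega F^2 .\tag{2.12}$$

The first follows from (2.4). For the second, partition space into cubes $Q$ of side $\varepsilon$. The symbol of $P$ is bounded, and its kernel is at most $C\varepsilon^{-3}e^{-|v|/(2\varepsilon)}$ for $|v|\ge\varepsilon$. Hence

$$\|P(F\mathbf 1_Q)\|_{L^2(Q')}\le Ce^{-\operatorname{dist}(Q,Q')/(2\varepsilon)}\|F\|_{L^2(Q)} .$$

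Since $\sup_{Q'}\omega\le Ce^{\operatorname{dist}(Q,Q')/(8\varepsilon)}\inf_Q\omega$, Young's inequality for sums gives the claim.

We now split

$$\int g\,aPh=\int g\,aPh_2+\int(g-f)\,aPh_1+\int f\,aPh_1=:I_1+I_2+I_3 .$$

*The term $I_1$.* By (2.6) and (2.12), $|Ph_2|\le CJ^\varepsilon*(\lambda\mathbf 1_\Omega)$. Using $g\le ef+g\mathbf 1_\Omega$, $J^\varepsilon*\lambda\le C\lambda$ and (2.7), we obtain

$$|I_1|\le C\int_\Omega\lambda\,(J^\varepsilon*f+g)\le C\int_\Omega\lambda\,(\omega+g).$$

*The term $I_2$.* On $\Omega$ we use $|Ph_1|\le C\lambda$. Outside $\Omega$ we have $|g-f|\le C\omega|h_1|$, and we apply the second part of (2.12). This gives

$$|I_2|\le C\int_\Omega\lambda\,(\omega+g)+C\int\omega h_1^2 .$$

*The term $I_3$.* We move $P$ onto $af$. If $|\gamma|\ge2$, we let two derivatives fall on $af$. If $|\gamma|=1$, we let one fall on it and use $\|a\|_{C^2}\le C\varepsilon$. In both cases (2.2), (2.4) and (2.7) give $|P(af)|\le C\varepsilon^2\langle v\rangle^2\omega$. Hence

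$$|I_3|\le C\varepsilon^2\Big(\int\omega h_1^2\Big)^{1/2}.$$

By (2.11), all three terms are at most $C\mathcal E$. ∎

### 2.1 The dielectric function of the mollified density

Cover $\mathbb S^2\times\mathbb R$, with bounded overlap, by a family $\mathcal Q$ of boxes

$$Q=\{|n-n_Q|<r\}\times\{|u-u_Q|<r\}.$$

**Proposition 2.4** (Uniform dielectric error). *We have*

$$\|\chi[g]-\chi[f]\|_{L^\infty}^2\le\sum_{Q\in\mathcal Q}\sup_Q|\chi[g]-\chi[f]|^2\le Cr^{-3}\mathcal E .$$

*Proof.* Let $F=g-f$. By (2.10) and (2.3),

$$\|\langle v\rangle^2F\|_{L^2}\le C\mathcal E^{1/2},\qquad\|\langle v\rangle^2F\|_{H^m}\le C\varepsilon^{-m}.$$

Interpolating and using $\mathcal E\ge\varepsilon^4$, we get, for $j\le2$,

$$\|\langle v\rangle^2F\|_{H^j}\le C\,\mathcal E^{\frac12-\frac j{2m}}\,\varepsilon^{-j}\le C\,\mathcal E^{1/2}r^{-j}.\tag{2.13}$$

Let $Z_1,Z_2,Z_3$ be the generators of rotations, acting on $n$ or on $v$ as appropriate. By (1.2) they commute with $\chi$. Plancherel's theorem in $u$, followed by polar coordinates in $k=\tau n$, gives for any word $Z^\alpha$ in these generators

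$$\|\partial_u^lZ^\alpha\chi[F]\|_{L^2(\mathbb S^2\times\mathbb R)}=(2\pi)^2\,\big\||\nabla|^lZ^\alpha F\big\|_{L^2(\mathbb R^3)} .$$

When $j=l+|\alpha|\le2$, the right side is at most $C\|\langle v\rangle^2F\|_{H^j}$.

The boxes are three-dimensional, so the rescaled embedding $H^2\subset L^\infty$ yields

$$\sup_Q|\chi[F]|^2\le Cr^{-3}\sum_{l+|\alpha|\le2}r^{2(l+|\alpha|)}\|\partial_u^lZ^\alpha\chi[F]\|_{L^2(Q)}^2 .$$

We sum over $Q$ and apply (2.13). ∎

The factor $r^{-3}$ would be fatal in a Grönwall argument. It disappears when the error is averaged over the planes through two particles, provided $\mu$ gives little mass to the sets

$$S_\sigma(n,u)=\{v:|n\cdot v-u|\le\sigma r\langle v\rangle\}.$$

**Proposition 2.5** (Dielectric error on the sampled planes). *Suppose that $\mu(S_2(n,u))\le K_2r$ for all $(n,u)$. Then*

$$\iint_{v\ne v_*}\int_{z^\perp}\big|(\chi[g]-\chi[f])(n,n\cdot v)\big|^2\,d\ell(n)\,d\mu(v)\,d\mu(v_*)\le CK_2^2\,\mathcal E .$$

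*Proof.* Suppose that $n\in z^\perp$ and $(n,n\cdot v)\in Q$. Then

$$|n_Q\cdot v-u_Q|\le r|v|+r\le2r\langle v\rangle .$$

The same holds for $v_*$, because $n\cdot v_*=n\cdot v$. So both points lie in $S_2(n_Q,u_Q)$. In addition, a great circle meets the cap $\{|n-n_Q|<r\}$ in an arc of length at most $Cr$.

The triples $(v,v_*,n)$ with $(n,n\cdot v)\in Q$ therefore have total measure at most $Cr\,(K_2r)^2$. We multiply by $\sup_Q|\chi[g]-\chi[f]|^2$, sum over $Q$, and use Proposition 2.4. ∎

## 3 The continuum model

We now check that the estimates of Section 2 apply to the solution of (1.1) at every time.

By (1.2) and A2, $\chi[f_t]$ is smooth on $\mathbb S^2\times\mathbb R$, with all derivatives bounded uniformly in $t$. Put $\theta_0=\theta/(2\|\widehat V\|_\infty)$. If $\zeta$ lies within distance $\theta_0$ of a value of $\chi[f_t]$, then

$$|1+\widehat V\zeta|\ge\theta/2,\qquad c\le\Theta(\zeta)\le C,\qquad|\nabla^j\Theta(\zeta)|\le C_j .\tag{3.1}$$

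In particular, $\vartheta_f=\Theta(\chi[f])$ belongs to $C_b^\infty(\mathbb S^2\times\mathbb R)$.

**Proposition 3.1** (Propagation of logarithmic bounds). *Under A1–A3, the density $f_t$ satisfies (2.1) and $U(t,\cdot)\in C_b^\infty$, uniformly in $t\in[0,T]$.*

*Proof.* Let $\mathcal Rf(n,u)$ be the integral of $f$ over the plane $\{n\cdot v=u\}$. It is a Schwartz function of $u$, uniformly in $t$ and $n$. Equation (1.1) reads $\partial_tf=\nabla\cdot(A\nabla f-bf)$, with

$$A(v)=\int_{\mathbb S^2}n\otimes n\,(\vartheta_f\,\mathcal Rf)(n,n\cdot v)\,dn\ \ge0,\qquad b(v)=\int_{\mathbb S^2}n\,(\vartheta_f\,\partial_u\mathcal Rf)(n,n\cdot v)\,dn .$$

Contracting with $v$ only inserts factors $u=n\cdot v$ in these integrals. Hence $A$, $b$, $Av$, $v\cdot Av$ and $b\cdot v$ all belong to $C_b^\infty$.

Let $\phi_0=\log f_0$ and $Y=A\nabla\phi_0-b$. The function $f_0q$ solves the same linear equation as $f$ exactly when

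$$\partial_tq=\nabla\cdot(A\nabla q)+(Y+A\nabla\phi_0)\cdot\nabla q+(\nabla\cdot Y+Y\cdot\nabla\phi_0)\,q .\tag{3.2}$$

By A3 and the preceding paragraph, the coefficients of (3.2) are continuous in time with values in $C_b^\infty$.

We use Oleinik's theorem [18, Sections 3.1–3.2]. It states that a linear parabolic equation with such coefficients and a nonnegative, possibly degenerate, diffusion matrix has a classical solution with $q(0)=1$, all of whose $v$-derivatives are bounded on $[0,T]\times\mathbb R^3$. The maximum principle gives $e^{-Ct}\le q\le e^{Ct}$.

The difference $f-f_0q$ is a rapidly decaying solution of the linear equation with zero datum, so it vanishes by the $L^2$ energy estimate. Thus $\log f=\phi_0+\log q$, which gives (2.1). Finally,

$$U=b+\beta Av-A\nabla\varphi\in C_b^\infty .\qquad∎$$

It follows that $X_t$ is Lipschitz, uniformly on $[0,T]$, and that it transports $f_0$ to $f_t$.

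## 4 The particle limit

In this section we prove Theorem 1.2. We use the notation of Section 2 with $f=f_t$ and $\mu=\mu_t$, and we add

$$\mathcal L=\sum_iw_i\,|v_i-X_t(v_i^0)|^2 .$$

By Proposition 2.4, we can fix $\delta\in(0,1]$ such that $\mathcal E\le\delta r^3$ implies $\|\chi[g]-\chi[f]\|_{L^\infty}\le\theta_0$. Until the last step, we work on a time interval on which the particle solution exists and

$$\mathcal E+\mathcal L\le\delta r^3 .\tag{4.1}$$

On this interval, (3.1) applies to $\vartheta_g=\Theta(\chi[g])$.

For any quantity $F$, write $F_i=F(v_i)$ and $F_{ij}=F_i-F_j$; in particular $v_{ij}=v_i-v_j$. With $\varphi^\varepsilon=G^\varepsilon*\varphi$, we have

$$\xi=\eta-\beta v+\nabla\varphi^\varepsilon .$$

The term $\beta v$ drops out of (1.4), and likewise of (1.5), because $B$ annihilates $z$. We can therefore decompose

$$\dot v_i=U(v_i)-M_i+R_i+W(v_i),\tag{4.2}$$

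where

$$M_i=\sum_{j\ne i}\frac{w_j}{|v_{ij}|}\int_{v_{ij}^\perp}n\,\vartheta_g\,(n\cdot\eta_{ij})\,d\ell,\qquad R_i=-\sum_{j\ne i}\frac{w_j}{|v_{ij}|}\int_{v_{ij}^\perp}n\,\varrho_{ij}\,d\ell,$$

$$\varrho_{ij}=\vartheta_g\,n\cdot(\nabla\varphi^\varepsilon)_{ij}-\vartheta_f\,n\cdot(\nabla\varphi)_{ij},\qquad W(v)=-\int K(v,v_*)\,d(\mu-f)(v_*),$$

$$K(v,v_*)=B[f](v,v_*)\big(\nabla\varphi(v)-\nabla\varphi(v_*)\big),\qquad K(v,v)=0 .$$

The functions $\vartheta_g$ and $\vartheta_f$ are evaluated at $(n,n\cdot v_i)=(n,n\cdot v_j)$. Symmetrizing in $i$ and $j$ gives the dissipation

$$\mathcal D:=\sum_iw_i\,\eta_i\cdot M_i=\frac12\sum_{i\ne j}\frac{w_iw_j}{|v_{ij}|}\int_{v_{ij}^\perp}\vartheta_g\,(n\cdot\eta_{ij})^2\,d\ell\ \ge0 .$$

The proof has three steps.

1. We bound the errors $R$ and $W$ by $\mathcal E$.
2. We show that $\mathcal D$ and $\mathcal E$ control $\eta$ and $M$.
3. We close a Grönwall inequality for $\mathcal E+c\mathcal L$, which improves (4.1).

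### 4.1 Step 1

**Proposition 4.1.** *Under (4.1),*

$$\sum_iw_i|R_i|^2\le C\mathcal E,\qquad\Big|\sum_iw_i\,\eta_i\cdot R_i\Big|\le C\,\mathcal D^{1/2}\mathcal E^{1/2}.$$

*Proof.* We first verify the hypothesis of Proposition 2.5. By (4.1), the particles with $|v_i-X_t(v_i^0)|>r$ have total weight at most $\mathcal L/r^2\le r$. Push the coupling of B2 forward by the Lipschitz map $X_t$. We obtain a coupling of $\mu_t$ and $f_t$ that moves all but a mass $Cr$ by a distance at most $Cr$. Therefore, for some constant $\sigma$,

$$\mu(S_2(n,u))\le Cr+\int_{S_\sigma(n,u)}f\,dv .$$

The part of $S_\sigma(n,u)$ in the shell $\{l-1\le|v|<l\}$ has volume at most $Crl^3$. Summing over $l$ with (2.2) gives $\mu(S_2(n,u))\le Cr$.

Since $G$ is even, $\|\nabla\varphi^\varepsilon-\nabla\varphi\|_{W^{1,\infty}}\le C\varepsilon^2$. Together with (3.1), this yields

$$|\varrho_{ij}|\le C\min(|v_{ij}|,1)\,\big(|\chi[g]-\chi[f]|+\varepsilon^2\big).$$

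In particular, both $|\varrho_{ij}|^2/|v_{ij}|$ and $|\varrho_{ij}|^2/|v_{ij}|^2$ are at most $C(|\chi[g]-\chi[f]|^2+\varepsilon^4)$. Proposition 2.5 then gives

$$\sum_{i\ne j}w_iw_j\Big(\frac1{|v_{ij}|}+\frac1{|v_{ij}|^2}\Big)\int_{v_{ij}^\perp}\varrho_{ij}^2\,d\ell\le C\mathcal E .\tag{4.3}$$

The first claim follows from (4.3) by Jensen's inequality. For the second, we use $\varrho_{ji}=-\varrho_{ij}$ to write

$$\sum_iw_i\,\eta_i\cdot R_i=-\frac12\sum_{i\ne j}\frac{w_iw_j}{|v_{ij}|}\int_{v_{ij}^\perp}(n\cdot\eta_{ij})\,\varrho_{ij}\,d\ell .$$

We conclude by the Cauchy–Schwarz inequality, (4.3) and $\vartheta_g\ge c$. ∎

**Proposition 4.2.** *Under (4.1), $\int\langle v\rangle^3|W|^2\,d\mu\le C\mathcal E$.*

*Proof.* Since $\nabla\varphi$ is bounded and Lipschitz,

$$|K(v,v_*)|\le C\langle z\rangle^{-1}\le C\langle v_*\rangle/\langle v\rangle .\tag{4.4}$$

Let $K^\varepsilon$ be the convolution of $K$ with $G^\varepsilon$ in the variable $v_*$. Then $W=-W_1-W_2$, where

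$$W_1=\int K\,(g_*-f_*)\,dv_*,\qquad W_2=\int(K-K^\varepsilon)\,d\mu(v_*) .$$

By (4.4) and (2.10), $|W_1|\le C\mathcal H^{1/2}\langle v\rangle^{-1}$. With (2.9), this gives the required bound for $W_1$.

For $W_2$, the estimates (4.4) and (2.9) first give $|W_2|\le C\langle v\rangle^{-1}$. To improve on this for moderate $v$, note that the map

$$n\mapsto n\otimes n\,\vartheta_f(n,n\cdot v)$$

has $C^j$ norm at most $C\langle v\rangle^j$. Parametrizing the circle $z^\perp$ by a frame that is locally smooth in $z/|z|$, we deduce from (1.3) that

$$|\nabla_{v_*}^jB[f]|\le C\langle v\rangle^j|z|^{-1-j}\quad(j\le2),\qquad|\nabla_{v_*}^2K|\le C\langle v\rangle^2(1+|z|^{-2}).$$

In the convolution defining $K^\varepsilon$, we treat shifts smaller than $|z|/2$ by Taylor's formula, whose linear term vanishes by symmetry. The larger shifts have total mass at most $C\varepsilon^2|z|^{-2}$. Since $K$ is bounded, we arrive at

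$$|K-K^\varepsilon|\le C\varepsilon^2\langle v\rangle^2\big(1+(\varepsilon+|z|)^{-2}\big).$$

By (2.9), it follows that $|W_2|\le C\varepsilon^2\langle v\rangle^2$.

Combining the two bounds on $W_2$ with (2.5) and (2.8),

$$\int\langle v\rangle^3|W_2|^2d\mu\le C\int\min\big(\langle v\rangle,\varepsilon^4\langle v\rangle^7\big)\,g\le C\varepsilon^4\int\langle v\rangle^7\sqrt f+C\int\langle v\rangle g^\sharp\le C\mathcal E .\qquad∎$$

### 4.2 Step 2

**Proposition 4.3.** *Under (4.1),*

$$\int\langle v\rangle^{-3}|\eta|^2\,d\mu+\sum_iw_i|M_i|^2\le C(\mathcal D+\mathcal E).$$

*Proof.* *The bound on $\eta$.* Let $d\tilde\mu=\langle v\rangle^{-3}d\mu$. For any vector $a$ we have $\int_{z^\perp}(n\cdot a)^2d\ell=\pi|z\wedge a|^2/|z|^2$. Since $\vartheta_g\ge c$ and $|z|\le\langle v\rangle\langle v_*\rangle$, it follows that

$$C\mathcal D\ge\frac12\iint|z\wedge(\eta-\eta_*)|^2\,d\tilde\mu\,d\tilde\mu_*=\iint|z\wedge\eta|^2\,d\tilde\mu\,d\tilde\mu_*-\iint(z\wedge\eta)\cdot(z\wedge\eta_*)\,d\tilde\mu\,d\tilde\mu_* .\tag{4.5}$$

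By (2.9), a fixed ball carries at least half of the mass of $\mu$. By (2.5) and the boundedness of $g$, the points of this ball within a small fixed distance of any given line carry mass at most $1/4$. Hence

$$\int|(v-v_*)\wedge a|^2\,d\tilde\mu(v_*)\ge c|a|^2\qquad\text{for all }v,a .$$

So the first term on the right of (4.5) is at least $c\int|\eta|^2d\tilde\mu$.

The second term is a finite sum of products of two integrals $\int Y\cdot\eta\,d\mu$. In each of them, $Y$ is $\langle v\rangle^{-3}$ times a polynomial vector field of degree at most two, so that $Y\in C_b^\infty$. Integration by parts gives

$$\int g\,Y\cdot\nabla h=-\int(g-f)\,\big(\nabla\cdot Y+Y\cdot\nabla\log f\big),$$

which is $O(\mathcal H^{1/2})$ by (2.10). Proposition 2.3 then yields $|\int Y\cdot\eta\,d\mu|\le C\mathcal E^{1/2}$. The second term in (4.5) is thus $O(\mathcal E)$, and the bound on $\eta$ follows.

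*The bound on $M$.* Write $M_i=M_i'+M_i''$, separating the indices with $|v_{ij}|>\varepsilon$ from those with $|v_{ij}|\le\varepsilon$. By (2.9),

$$\sum_{j:\,|v_{ij}|>\varepsilon}\frac{w_j}{|v_{ij}|}\le C .$$

The Cauchy–Schwarz inequality therefore gives $\sum_iw_i|M_i'|^2\le C\mathcal D$.

For the close pairs, (2.5) and (2.9) give $\mu(B_\varepsilon(v_i))\le C\varepsilon^3$, and so

$$|M_i''|\le C\varepsilon^3\sup_{B_\varepsilon(v_i)}|\nabla\eta| .$$

We have $\nabla\eta=\nabla^2G^\varepsilon*h_1+\nabla G^\varepsilon*\nabla h_2$. Lemma 2.1 and (2.6) imply

$$|M_i''|\le C\varepsilon\,\big(G^\varepsilon*(|h_1|+\lambda\mathbf 1_\Omega)\big)(v_i).$$

By Jensen's inequality and (2.11),

$$\sum_iw_i|M_i''|^2\le C\varepsilon^2\int g\,(h_1^2+\lambda^2\mathbf 1_\Omega)\le C\mathcal E .\qquad∎$$

### 4.3 Step 3

*Proof of Theorem 1.2.* For a fixed configuration, $g$ and $\partial_tg$ decay exponentially, while $h$ and $\partial_t\log f$ grow at most polynomially. We may therefore differentiate $\mathcal H$ under the integral sign. Using $\partial_t\log f=-\nabla\cdot U-U\cdot\nabla\log f$ and integrating by parts, we find

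$$\frac{d\mathcal H}{dt}=\int h\,\partial_tg-\int g\,\partial_t\log f=\sum_iw_i\,\eta_i\cdot\dot v_i-\int g\,U\cdot\nabla h .$$

Inserting (4.2) gives

$$\frac{d\mathcal H}{dt}=-\mathcal D+\sum_iw_i\,\eta_i\cdot R_i+\int\eta\cdot W\,d\mu+\Big(\int U\cdot\eta\,d\mu-\int g\,U\cdot\nabla h\Big).$$

The last three terms are bounded as follows.

- The $R$ term is at most $C\mathcal D^{1/2}\mathcal E^{1/2}$, by Proposition 4.1.
- The $W$ term is at most $C(\mathcal D+\mathcal E)^{1/2}\mathcal E^{1/2}$, by Propositions 4.2 and 4.3.
- The bracket is at most $C\mathcal E$, by Propositions 2.3 and 3.1.

Hence

$$\frac{d\mathcal E}{dt}\le-\frac12\mathcal D+C\mathcal E .$$

Next, $U$ is Lipschitz, so (4.2) and Propositions 4.1–4.3 give

$$\frac{d\mathcal L}{dt}\le C\mathcal L+\sum_iw_i\,|{-M_i}+R_i+W(v_i)|^2\le C(\mathcal L+\mathcal D+\mathcal E).$$

For a small constant $c$, the dissipation can be absorbed, and $\frac d{dt}(\mathcal E+c\mathcal L)\le C(\mathcal E+c\mathcal L)$. Since $\mathcal L(0)=0$, as long as (4.1) holds we have

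$$\mathcal E(t)+\mathcal L(t)\le C_1\mathcal E(0),\tag{4.6}$$

with $C_1\ge1$ independent of $\varepsilon$ and $N$.

Choose $\delta_0=\delta/(4C_1)$, and choose $\varepsilon_0$ so small that $\varepsilon^4\le\delta_0r^3$ for $\varepsilon\le\varepsilon_0$. By B1,

$$C_1\mathcal E(0)\le\delta r^3/2 .$$

The initial configuration is then admissible, by Proposition 2.4 and (3.1), and (4.1) holds strictly at $t=0$. By (4.6) and continuity, (4.1) persists on $[0,T]$ for as long as the solution exists. During this time $|1+\widehat V\chi[g]|\ge\theta/2$, so Lemma 1.1 shows that the solution reaches time $T$.

Finally, (1.7) follows from (4.6) and Proposition 2.4. ∎

## Appendix A. Proof of Lemma 1.1

By (1.2),

$$\chi[g](n,u)=\sum_iw_i\,\chi_\varepsilon(u-n\cdot v_i),\qquad\chi_\varepsilon(x)=\int_0^\infty\frac{\tau e^{-i\tau x}}{(1+\varepsilon^2\tau^2)^p}\,d\tau .$$

The function $\chi_\varepsilon$ has two bounded derivatives, so the admissible configurations form an open set. By (2.3), $\xi$ is Lipschitz in its argument and in the particle velocities, with $|\nabla\xi|\le C\varepsilon^{-2}$. Thus the right side of (1.4) is locally Lipschitz on the admissible set, and there is a unique maximal solution.

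Suppose that its lifetime $t^*$ is finite and that $|1+\widehat V\chi[g_t]|\ge c>0$ on $[0,t^*)$. Then $|B[g]|\le C/|z|$, so the $\dot v_i$ are bounded and each $v_i$ has a limit at $t^*$. The limiting configuration has the same dielectric lower bound. To reach a contradiction, it remains to show that the limits are distinct. We follow the variance argument of [14].

Let $I$ be the set of all indices with a given limit $v^*$, and suppose that $|I|\ge2$. Let $\bar v$ be the weighted mean of these particles, and put

$$\Sigma=\sum_{i\in I}w_i|v_i-\bar v|^2>0 .$$

Pairs inside $I$ do not contribute to $\dot\Sigma$, because $B[g](v_i,v_j)\,v_{ij}=0$. The other particles generate a field $F(t,\cdot)$ that is Lipschitz near $v^*$, uniformly for $t$ near $t^*$. Therefore

$$|\dot\Sigma|=2\Big|\sum_{i\in I}w_i(v_i-\bar v)\cdot\big(F(t,v_i)-F(t,\bar v)\big)\Big|\le C\Sigma .$$

This is incompatible with $\Sigma\to0$ as $t\to t^*$. ∎

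## Appendix B. Proof of Corollary 1.3

Let $L=K_1|\log\varepsilon|^{1/2}$ and $\mu'=s^3\sum_{x\in s\mathbb Z^3}f_0(x)\delta_x$. Since $m>3$, the Poisson summation formula gives

$$\Big|s^3\sum_{x\in s\mathbb Z^3}F(x)-\int F\Big|\le Cs^m\|\nabla^mF\|_{L^1}\tag{B.1}$$

for every $F\in C^m$ that decays exponentially together with its derivatives.

By (2.2), we can take $K_1$ so large that

$$\int_{|v|>L-2}\langle v\rangle^2\,(f_0\,dv+d\mu')\le\varepsilon^4 .$$

Together with (B.1), this shows that the constant normalizing $\mu'|_{B_L}$ to $\mu_0$ is $1+O(\varepsilon^4)$. It also shows that $\mu_0$ and $f_0$ have the same energy up to $O(\varepsilon^4)$.

*Verification of B2.* Compare each weight with the mass of $f_0$ in the grid cell centred at the corresponding particle. The sum of the discrepancies, plus the mass outside these cells, is at most $Cs+C\varepsilon^4\le Cr$. Each cell lies within distance $r$ of its centre, so B2 holds with $K_0$ depending only on $f_0$.

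*Verification of B1.* Apply (B.1) to $F=f_0\,G^\varepsilon(v-\cdot)$. By (2.2), (2.3) and the identity $(r/\varepsilon)^m=\varepsilon^2$,

$$|G^\varepsilon*\mu'-G^\varepsilon*f_0|\le C\varepsilon^2\,G^\varepsilon*(\langle\cdot\rangle^mf_0).$$

For $|v|\le L$, the last inequality in (2.2) bounds the right side by $C\varepsilon^2\langle v\rangle^mf_0(v)$. The same inequality and Taylor's formula give $|G^\varepsilon*f_0-f_0|\le C\varepsilon^2\langle v\rangle^2f_0$ in this region.

For $|v|\le L-1$, the discarded nodes contribute at most $C\varepsilon^{-3}e^{-1/(2\varepsilon)}$, whereas $f_0$ is bounded below by a power of $\varepsilon$. Therefore

$$|g_0-f_0|\le C\varepsilon^2\langle v\rangle^mf_0\qquad\text{on }B_{L-1}.$$

The entropy density $\Psi=g_0\log(g_0/f_0)-g_0+f_0$ is at most $(g_0-f_0)^2/f_0$. Its integral over $B_{L-1}$ is thus $O(\varepsilon^4)$.

Outside $B_{L-1}$ we have $g_0\le C\varepsilon^{-3}$ and $|\log\varepsilon|\le C|v|^2$, so $\Psi\le C\langle v\rangle^2(g_0+f_0)$. By the choice of $K_1$ and the exponential decay of $G$, this region also contributes $O(\varepsilon^4)$. Hence $H(g_0|f_0)\le C\varepsilon^4$, and B1 holds for small $\varepsilon$.

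*Conclusion.* Theorem 1.2 and (2.10) give the upper bounds. For the lower bound, recall that (1.1) and (1.4) both conserve energy, and that $\int|v|^2G^\varepsilon=6p\,\varepsilon^2$. Therefore

$$\int|v|^2(g_t-f_t)\,dv=6p\,\varepsilon^2+O(\varepsilon^4).$$

By (2.10), this forces $H(g_t|f_t)\ge c\,\varepsilon^4$. ∎

## References

[1] R. Balescu. Irreversible processes in ionized gases. *Phys. Fluids* 3 (1960).

[2] J. T. Beale and A. Majda. Vortex methods I: Convergence in three dimensions. *Math. Comp.* 39 (1982).

[3] R. Balescu. *Statistical Mechanics of Charged Particles*. Interscience, 1963.

[4] J. A. Carrillo, K. Craig and F. S. Patacchini. A blob method for diffusion. *Calc. Var. Partial Differential Equations* 58 (2019).

[5] J. A. Carrillo, M. G. Delgadino, L. Desvillettes and J. S. H. Wu. The Landau equation as a gradient flow. *Anal. PDE* 17 (2024).

[6] J. A. Carrillo, M. G. Delgadino and J. S. H. Wu. Convergence of a particle method for a regularized spatially homogeneous Landau equation. *Math. Models Methods Appl. Sci.* 33 (2023).

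[7] J. A. Carrillo, X. Feng, S. Guo, P.-E. Jabin and Z. Wang. Relative entropy method for particle approximation of the Landau equation for Maxwellian molecules. Preprint, 2024.

[8] J. A. Carrillo, T. S. Gutleb, A. Medaglia and Y. Tang. A particle method for the space homogeneous Lenard–Balescu equation. arXiv:2611.30808.

[9] J. A. Carrillo, J. Hu, L. Wang and J. Wu. A particle method for the homogeneous Landau equation. *J. Comput. Phys. X* 7 (2020).

[10] L. Desvillettes. Entropy dissipation estimates for the Landau equation in the Coulomb case and applications. *J. Funct. Anal.* 269 (2015).

[11] M. Duerinckx and R. Winter. Well-posedness of the Lenard–Balescu equation with smooth interactions. *Arch. Ration. Mech. Anal.* 247 (2023).

[12] V. Ilin. Stability of the spatially homogeneous Landau equation in relative entropy and applications to score-based numerical methods. Preprint, 2025.

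[13] J. Jung and T. T. Nguyen. Regular Lenard–Balescu equations in a periodic box. arXiv:2605.27802.

[14] Y. Kim, D. Lee and S.-J. Son. Convergence of a particle approximation for the Landau equation with very soft and Coulomb potentials. arXiv:2610.25780.

[15] A. Lenard. On Bogoliubov's kinetic equation for a spatially homogeneous plasma. *Ann. Physics* 10 (1960).

[16] K. Oelschläger. Large systems of interacting particles and the porous medium equation. *J. Differential Equations* 88 (1990).

[17] R. M. Strain. On the linearized Balescu–Lenard equation. *Comm. Partial Differential Equations* 32 (2007).

[18] D. W. Stroock and S. R. S. Varadhan. *Multidimensional Diffusion Processes*. Springer, 1979.
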